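\documentclass[12pt]{article}
\title{Moishezon Symplectic Manifolds without K\"ahler Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\maketitle

\noindent{\em Abstract:}
In every even dimension at least $12$ we construct a Moishezon holomorphic symplectic manifold which is neither bimeromorphic nor deformation equivalent to a K\"ahler manifold with $c_1=0$. It carries no Ricci-flat metric. We also obtain a projective variety with a symplectic resolution but no smoothing, and a finite group of diffeomorphisms of $K3^{[2]}$ which cannot be realized by isometries of a Ricci-flat metric.\\

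\noindent{\em Classification:} 14J42, 32J27, 53C26

\section{Introduction}

The ground field is $\C$. By a {\em symplectic manifold} we mean a compact connected complex manifold with a closed, everywhere non-degenerate holomorphic 2-form. It is not assumed to be K\"ahler. We call it {\em hyperk\"ahler} if it is K\"ahler, simply connected and has $h^{2,0}=1$. A compact complex manifold is {\em Moishezon} (resp.\ in {\em Fujiki's class} $\mathcal C$) if it is bimeromorphic to a projective (resp.\ compact K\"ahler) manifold.

\begin{Def}
Let $X$ be a symplectic manifold.

(i) A {\em K\"ahler model} of $X$ is a compact K\"ahler manifold which is bimeromorphic to $X$ and whose real first Chern class is zero.

(ii) A {\em K\"ahler deformation} of $X$ is a K\"ahler manifold joined to $X$ by a finite chain of smooth proper families over connected bases.
\end{Def}

A surface in class $\mathcal C$ is K\"ahler. In higher dimension, the Mukai flop of a hyperk\"ahler manifold can be a non-K\"ahler symplectic manifold of class $\mathcal C$ (see \cite{Yos} and Example 21.9 \cite{GHJ}). Such a flop has a K\"ahler model by construction, and it has a K\"ahler deformation by a theorem of D. Huybrechts \cite{Hu1}. The examples of D. Guan and F. Bogomolov (\cite{Gua}, \cite{Bog}) have neither, but they lie outside the class $\mathcal C$. This leaves the following problem.
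\vspace{0.2cm}

{\bf Problem.} Does every symplectic manifold of class $\mathcal C$ have a K\"ahler model, or a K\"ahler deformation?
\vspace{0.2cm}

The earlier results point towards a positive answer. A. Perego \cite{Per} proved that a symplectic manifold which satisfies the $\partial\bar\partial$-lemma and is a limit of hyperk\"ahler manifolds has a K\"ahler model. I. Biswas, J. Cao, S. Dumitrescu and H. Guenancia \cite{BCDG} extended the Beauville--Bogomolov decomposition to Moishezon manifolds. See also \cite{Che} for recent work on symplectic manifolds of class $\mathcal C$. The aim of this note is to answer both halves of the problem in the negative.
\vspace{0.2cm}

{\bf Theorem (\ref{main}).} In every even dimension at least $12$ there is a Moishezon symplectic manifold $X$ with no K\"ahler model and no K\"ahler deformation. The differentiable manifold underlying $X$ carries no Ricci-flat Riemannian metric.
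\vspace{0.2cm}

Y. Namikawa \cite{Nam} proved that a projective symplectic variety is smoothable if and only if it has a projective symplectic resolution. The projectivity of the resolution turns out to be essential.
\vspace{0.2cm}

{\bf Corollary (\ref{smoothing}).} There is a projective variety which has a symplectic resolution, in the category of complex spaces, but no smoothing.
\vspace{0.2cm}

B. Farb and E. Looijenga \cite{FL} compared the smooth and the metric Nielsen realization problems for K3 surfaces, and S. Billi \cite{Bil} studied the metric problem for hyperk\"ahler manifolds. In complex dimension four the two problems have different answers.
\vspace{0.2cm}

{\bf Corollary (\ref{nielsen}).} The binary tetrahedral group acts smoothly on the Hilbert square of a K3 surface in such a way that its action on $H^2$ is not induced by isometries of any Ricci-flat metric.
\vspace{0.2cm}

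Our manifolds $X$ have infinite fundamental group, and they acquire a K\"ahler model after a finite \'etale cover. We do not settle the problem for simply connected manifolds.

Section 2 contains two lemmas on Mukai flops. In Section 3 we give an obstruction to K\"ahler models and to Ricci-flat metrics. In Section 4 we construct an explicit example in which this obstruction is present.

\section{Small resolutions and Mukai flops}

A plane $P\cong\PP^2$ in a symplectic fourfold $M$ is Lagrangian, so its normal bundle is $\Omega^1_P$. The {\em Mukai flop} along $P$ is obtained by blowing up $P$ and contracting the exceptional divisor onto the dual plane \cite{Mu1}. The two lemmas below are known. We recall their proofs because we shall apply them to flops which are not K\"ahler.

\begin{Lem}\label{two}
Let $f_i:M_i\to Y_0$, $i=1,2$, be small birational morphisms from projective symplectic fourfolds to a normal projective variety. Let $y\in Y_0$ be a point with $\dim f_i^{-1}(y)>0$ for $i=1,2$. Then $f_i^{-1}(y)\cong\PP^2$, and over a neighbourhood of $y$ the map $f_2^{-1}\circ f_1$ is either an isomorphism or the Mukai flop along $f_1^{-1}(y)$.
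\end{Lem}
\begin{proof}
By Theorem 1.1 \cite{WW}, each $f_i$ is analytically isomorphic near $y$ to the contraction of the zero section of $T^*\PP^2$. We now use the argument of B. Fu and Y. Namikawa (proof of Theorem 2.2 \cite{FN}). Take an ample line bundle $L_2$ on $M_2$. Let $L_1$ be its transform on $M_1$, and let $d$ be the degree of $L_1$ on a line of $f_1^{-1}(y)$. The morphisms are small, so $f_{1*}L_1^k=f_{2*}L_2^k$ for all $k$.

If $d=0$, then $L_1$ is trivial near $f_1^{-1}(y)$. Hence $L_2$ is trivial near $f_2^{-1}(y)$, which is impossible. If $d>0$, then over a neighbourhood of $y$ both $M_1$ and $M_2$ equal $\mathrm{Proj}\bigoplus_k f_{2*}L_2^k$. If $d<0$, the transform of $L_1$ on the Mukai flop of $M_1$ has degree $-d>0$, and the same reasoning identifies this flop with $M_2$.
\end{proof}

Removing an analytic subset of codimension at least $2$ from a complex manifold changes neither $\pi_1$ nor $H^2$. We always identify these groups in this way for manifolds which are isomorphic in codimension one.

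\begin{Lem}\label{diffeo}
Let $M$ be a hyperk\"ahler fourfold, and let $Y$ be its Mukai flop along finitely many disjoint planes. Then $Y$ is deformation equivalent to $M$, and there is an orientation preserving diffeomorphism $Y\cong M$ which induces the above identification of $H^2$.
\end{Lem}
\begin{proof}
This is Theorem 3.4 \cite{Hu1}, whose proof goes as follows. Let $\mathcal M\to\Delta$ be a deformation of $M$ over a disc whose Kodaira--Spencer class, viewed in $H^1(M,T_M)\cong H^1(M,\Omega^1_M)$, is a K\"ahler class $\omega$. For each of the planes $P$, the extension
$$0\to\Omega^1_P\to N_{P/\mathcal M}\to\OO_P\to0$$
has class $\omega|_P\neq0$. Therefore $N_{P/\mathcal M}\cong\OO(-1)^{\oplus3}$. Blow up the planes in $\mathcal M$ and contract each exceptional divisor $\PP^2\times\PP^2$ along its other ruling. This gives a smooth proper family $\mathcal Y\to\Delta$ with central fibre $Y$, which agrees with $\mathcal M$ over $\Delta\setminus\{0\}$. The two total spaces are isomorphic in codimension one, which gives the assertion about $H^2$.
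\end{proof}

\section{Finite groups and Ricci-flat metrics}

A hyperk\"ahler fourfold $N$ is of {\em $K3^{[2]}$ type} if it is a deformation of the Hilbert square of a K3 surface. Its Beauville--Bogomolov form $q$ on $H^2(N,\Z)$ has signature $(3,20)$, contains a unimodular hyperbolic plane, and satisfies
\begin{equation}\label{fujiki}
\int_N\alpha^4=3q(\alpha)^2 .
\end{equation}
We say that $\xi\in H^2(N,\Z)$ is a {\em flop class} if $q(\xi)=-10$ and $q(\xi,\alpha)$ is even for every $\alpha\in H^2(N,\Z)$. This is a condition on the lattice only. We shall use the following two results.

\begin{Thm}[Proposition 2.12 \cite{Mo1}, see also \cite{BHT}]\label{wall}
On a hyperk\"ahler fourfold of $K3^{[2]}$ type, a flop class of Hodge type $(1,1)$ is not orthogonal to any K\"ahler class.
\end{Thm}

\begin{Thm}[Theorem 1.5 \cite{DHMV}]\label{dhmv}
A hyperk\"ahler fourfold $N$ is of $K3^{[2]}$ type if there are classes $l,m\in H^2(N,\Z)$ with $\int_N l^4=0$ and $\int_N l^2m^2=2$.
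\end{Thm}

In the rest of this section, $M$ is a projective fourfold of $K3^{[2]}$ type and $Y$ is its Mukai flop along finitely many disjoint planes. We let $G$ be a finite group acting holomorphically on $Y$ and preserving the symplectic form $\sigma$. By Lemma \ref{diffeo}, the form $q$ on $H^2(Y,\Z)=H^2(M,\Z)$ satisfies (\ref{fujiki}) on $Y$. So $G$ preserves $q$ up to sign, and the sign is $+$ because of the signature. Let $\Omega_G\subset H^2(Y,\Z)$ be the orthogonal complement of the invariant sublattice.

\begin{Def}
The action of $G$ on $Y$ is {\em obstructed} if $\Omega_G$ is negative definite and contains a flop class.
\end{Def}

By Theorem \ref{wall}, an obstructed action cannot occur when $Y$ is K\"ahler. This is part of G. Mongardi's criterion for symplectic automorphisms \cite{Mo2}. The next proposition is a Riemannian version of this fact.

\begin{Prop}\label{isom}
Suppose that the action of $G$ is obstructed. Let $N$ be a compact Ricci-flat Riemannian manifold, and let $u:N\to Y$ be a homotopy equivalence such that $u^*TY$ is stably isomorphic to $TN$ as a real vector bundle. Identify $H^2(N,\Z)$ with $H^2(Y,\Z)$ by $u^*$. Then no group of isometries of $N$ has the same image as $G$ in $GL(H^2(Y,\Z))$.
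\end{Prop}
\begin{proof}
The manifold $N$ is simply connected of real dimension $8$. We orient it so that $u$ has degree $1$. Since $c_1(Y)=0$, it is spin, and
$$\hat A(N)=\hat A(Y)=\chi(M,\OO_M)=3 .$$
Thus $N$ has a non-zero harmonic spinor, which is parallel by the Lichnerowicz formula. So the holonomy group lies in $Spin(7)$. For a compact simply connected $8$-manifold with this property, and for the orientation given by the $Spin(7)$-structure, the genus $\hat A$ equals $1$, $2$, $3$ or $4$ according as the holonomy group is $Spin(7)$, $SU(4)$, $Sp(2)$ or $SU(2)\times SU(2)$ (Theorem 10.6.1 \cite{Joy}). Hence the holonomy group is $Sp(2)$. Any parallel complex structure makes $N$ a hyperk\"ahler fourfold, and it induces the chosen orientation. Fix one.

Choose integral classes $l,m$ with $q(l)=0$ and $q(l,m)=1$. Since $u$ has degree $1$, the relation (\ref{fujiki}) holds on $N$, so
$$\int_N l^4=0,\qquad \int_N l^2m^2=q(l)q(m)+2q(l,m)^2=2 .$$
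By Theorem \ref{dhmv}, $N$ is of $K3^{[2]}$ type. Its Beauville--Bogomolov form has the same square and the same signature as $q$, so it equals $q$.

The classes of the parallel 2-forms span a positive definite 3-plane $W\subset H^2(N,\R)$. It is preserved by every isometry of $N$. If the proposition were false, $W$ would be stable under $G$. It would then be the direct sum of $W^G$ and $W\cap(\Omega_G\otimes\R)$. The second summand is zero because $\Omega_G$ is negative definite. So a flop class $\xi\in\Omega_G$ is orthogonal to $W$. Now $W$ is spanned by a K\"ahler class and by the real and imaginary parts of the holomorphic 2-form. Thus $\xi$ is of type $(1,1)$ and is orthogonal to a K\"ahler class, contrary to Theorem \ref{wall}.
\end{proof}

\begin{Thm}\label{obstruction}
Suppose that the action of $G$ on $Y$ is obstructed. Let $T$ be an abelian variety on which $G$ acts freely, preserving a holomorphic symplectic form. Then $X:=(Y\times T)/G$ is a Moishezon symplectic manifold such that:

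(i) $X$ carries no Ricci-flat Riemannian metric;

(ii) $X$ has no K\"ahler deformation;

(iii) $X$ has no K\"ahler model.
\end{Thm}
\begin{proof}
The diagonal action is free and preserves the sum of the two symplectic forms. So $X$ is a symplectic manifold. It is Moishezon, being a finite quotient of the Moishezon manifold $Y\times T$.

(i) The universal cover of $X$ is $\widetilde X=Y\times\C^d$, where $d=\dim T$. The deck group $\Gamma$ acts on the factor $Y$ through a surjection $\Gamma\to G$. Suppose that $X$ has a Ricci-flat metric. By the splitting theorem of Cheeger and Gromoll \cite{CG}, $\widetilde X$ is isometric to $N\times\R^k$ with $N$ compact and Ricci-flat. Every isometry of $N\times\R^k$ is a product of isometries of the factors, because the geodesic lines are exactly those in the Euclidean directions. In particular $\Gamma$ acts on $N$ by isometries.

Let $u$ be the composite $N\times\{0\}\subset\widetilde X\to Y$. It is a homotopy equivalence, and both $TN$ and $u^*TY$ are stably isomorphic to $T\widetilde X|_N$. The projections of $\widetilde X$ to $N$ and to $Y$ are $\Gamma$-equivariant. Hence $\Gamma$ acts on $H^2(N,\Z)=H^2(\widetilde X,\Z)=H^2(Y,\Z)$ through its surjection onto $G$. This contradicts Proposition \ref{isom}.

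(ii) A K\"ahler deformation of $X$ is diffeomorphic to $X$ and has $c_1=0$. By Yau's theorem \cite{Yau} it has a Ricci-flat metric, which contradicts (i).

(iii) Let $X'$ be a K\"ahler model. The top power of the symplectic form of $X$ defines a non-zero holomorphic form of top degree on $X'$. This form has no zeros, since $X'$ is K\"ahler with $c_1=0$. On a common resolution, its zero set is the exceptional locus both over $X$ and over $X'$. So $X$ and $X'$ are isomorphic in codimension one.

Let $Z\to X'$ be the \'etale Galois cover corresponding to $Y\times T\to X$. Then $Z$ and $Y\times T$ share a $G$-stable open set $V$ whose two complements are analytic of codimension at least $2$. We get a $G$-equivariant isomorphism
$$H^2(Z,\R)=H^2(V,\R)=H^2(Y,\R)\oplus H^2(T,\R).$$
The pull-back of a K\"ahler class of $X'$ is a $G$-invariant K\"ahler class on $Z$. Write it as $\omega_Y+\omega_T$. Then $\omega_Y$ is $G$-invariant.

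The projection $V\to T$ extends to a holomorphic map $Z\to T$, since $T$ is a torus. For general $t\in T$, the fibre $Z_t$ is a compact K\"ahler manifold, and $V_t$ has complement of codimension at least $2$ both in $Z_t$ and in $Y\times\{t\}$. So $Z_t$ is a hyperk\"ahler fourfold bimeromorphic to $M$. By \cite{Hu2} it is of $K3^{[2]}$ type, and the identification $H^2(Z_t,\Z)=H^2(Y,\Z)$ is a Hodge isometry. Under this identification $\omega_Y$ is a K\"ahler class on $Z_t$. A flop class $\xi\in\Omega_G$ is orthogonal to the invariant classes $\sigma$ and $\omega_Y$. Again this contradicts Theorem \ref{wall}.
\end{proof}

\section{An example}

It remains to find an obstructed action. We construct one on a compactified Jacobian of a family of genus $2$ curves.

\subsection{The idea}

We take a projective symplectic fourfold $Y_0$ with isolated singularities and an action of a finite group $G$. Each singular point has two small resolutions, and we make a choice which is invariant under $G$. The group then acts on the resulting manifold $Y$. In our example $G$ permutes six of the exceptional planes transitively, and the six classes of lines in them add up to zero. In $(Y\times T)/G$ these lines are homologous to each other, so each of them is rationally homologous to zero. No flop or deformation can repair this. The proof below uses only the corresponding relation in $H^2(Y,\Z)$.

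\subsection{Construction of the example}

\subsubsection{The K3 surface}

Let $G\subset SL_2(\C)$ be the binary tetrahedral group, of order $24$. In suitable coordinates it leaves invariant the sextic form
$$t(x,y)=xy(x^4-y^4).$$
The six zeros of $t$ in $\PP^1$ are permuted transitively by $G$, and they are the fixed points of the elements of order $4$. Let $S\subset\PP(1,1,1,3)$ be the surface
$$w^2=z^6+t(x,y),$$
which appears in S. Mukai's list \cite{Mu2}. It is a double plane branched along a smooth sextic, hence a K3 surface. Let $G$ act on $(x,y)$ and fix $z$ and $w$. Since $G$ acts on $(x,y,z)$ with determinant $1$, it preserves the holomorphic 2-form $\sigma_S$.

Let $h$ be the pull-back of the class of a line, so that $h^2=2$. The members of $|h|$ are the preimages of lines, and they are all reduced. A member is reducible exactly when $z^6+t$ restricts to a square on the line. It is then the union of two smooth rational curves $C,C'$, its {\em halves}, with
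$$h\cdot C=h\cdot C'=1,\qquad C^2=C'^2=-2,\qquad C\cdot C'=3 .$$
We call such a member {\em split}. The set $\Sigma$ of split members is finite, because $(-2)$-curves are rigid and these ones have bounded degree.

Over each of the six lines $t(x,y)=0$ lies a split member. Denote its halves by $C_i=\{w=z^3\}$ and $C_i'=\{w=-z^3\}$, for $1\le i\le6$.

\begin{Lem}\label{K3}
(i) The group $G$ permutes $C_1,\dots,C_6$ transitively, and $\sum_i(C_i-C_i')=0$ in $H^2(S,\Z)$.

(ii) No element of $G$ exchanges the two halves of a split member.
\end{Lem}
\begin{proof}
(i) The first assertion holds because $G$ fixes $w$ and $z$. From $(w-z^3)(w+z^3)=t$ we see that $\sum C_i$ and $\sum C'_i$ are the divisors of $w-z^3$ and $w+z^3$. Both belong to $|3h|$.

(ii) Suppose that $g$ exchanges the halves over a line $L$. So does every odd power of $g$, and we may assume that $g$ has order $2$ or $4$. On $(x,y,z)$ it has eigenvalues $(-1,-1,1)$ or $(\sqrt{-1},-\sqrt{-1},1)$. In both cases an invariant line either is $z=0$ or passes through $(0:0:1)$. On $z=0$ the sextic has simple zeros, so it is not a square. On a line through $(0:0:1)$ it has the form $z^6+cs^6$, and this is a square only for $c=0$. So $L$ is one of the six lines $t=0$. But $g$ cannot take $C_i$ to $C_i'$, by (i).
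\end{proof}

By (ii), we can name the halves of each $b\in\Sigma$ as $C_b^+$ and $C_b^-$ in such a way that
\begin{equation}\label{choice}
g(C_b^+)=C_{g(b)}^+\qquad\text{for all } g\in G,\ b\in\Sigma .
\end{equation}

\subsubsection{The fourfold}

Let $\widetilde H=H^*(S,\Z)$ be the Mukai lattice. Its pairing is $\langle(r,c,s),(r',c',s')\rangle=cc'-rs'-sr'$, of signature $(4,20)$. Put
$$v=(0,h,2).$$
This vector is primitive and $G$-invariant, and $v^2=2$. A pure sheaf $F$ with Mukai vector $v$ has rank one on each component of a member of $|h|$, and $\chi(F)=2$.

For an ample class $H$, let $M_H$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$. If $H$ is general, $M_H$ is a projective fourfold of $K3^{[2]}$ type, and the Mukai homomorphism
$$\theta:v^\perp\to H^2(M_H,\Z)$$
is a Hodge isometry (Theorem 8.1 \cite{Yos}).

We make stability explicit. On an integral curve, every such $F$ is stable for every $H$. Suppose that $F$ is supported on a split member $C\cup C'$, and that $H\cdot C>H\cdot C'$. We then say that $H$ {\em selects} $C$. We have
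$$0<\frac{2H\cdot C'}{H\cdot h}<1<\frac{2H\cdot C}{H\cdot h}<2 .$$
So $F$ is $H$-semistable if and only if it is $H$-stable, and this holds if and only if
\begin{equation}\label{stab}
\chi(E)\le1\quad\text{and}\quad\chi(E')\le0
\end{equation}
for all subsheaves $E$ supported on $C$ and $E'$ supported on $C'$. Note that (\ref{stab}) depends only on the selected half. Either half can be selected: $mh+C'-C$ selects $C$ for $m\gg0$.

In the same way, $F$ is $h$-semistable if and only if $\chi(E),\chi(E')\le1$, and it is $h$-stable if and only if $\chi(E),\chi(E')\le0$. The strictly $h$-semistable sheaves on $C\cup C'$ all have Jordan--H\"older factors $\OO_C$ and $\OO_{C'}$. Among them, those which satisfy (\ref{stab}) are the non-split extensions
$$0\to\OO_C\to F\to\OO_{C'}\to0 .$$
These are parametrized by a projective plane, since $\dim\mathrm{Ext}^1(\OO_{C'},\OO_C)=C\cdot C'=3$.

Let $U\subset M_h$ be the locus of $h$-stable sheaves, and let $Y_0$ be the normalization of its closure. The group $G$ acts on $U$ and on the projective variety $Y_0$ by $F\mapsto g_*F$. By the above discussion, for general $H$ there is a birational morphism
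$$f_H:M_H\to Y_0$$
which is an isomorphism over $U$. The complement $Y_0\setminus U$ consists of one point $y_b$ for each $b\in\Sigma$, and the fibre $f_H^{-1}(y_b)$ has dimension $2$.

For each $b\in\Sigma$, choose a general ample class $H_b$ which selects $C_b^+$, and put
$$Y_b:=f_{H_b}^{-1}\big(U\cup\{y_b\}\big).$$
Define $Y$ by gluing the $Y_b$ along $U$. It is smooth, and it is proper over $Y_0$, since properness is local on the base. Fix also one general $H$, and put $M:=M_H$.

\begin{Prop}\label{Y}
The manifold $Y$ is the Mukai flop of $M$ along finitely many disjoint planes. The action of $G$ on $U$ extends to $Y$. This action preserves the symplectic form and is obstructed.
\end{Prop}
\begin{proof}
The first assertion follows from Lemma \ref{two}, applied to $f_H$ and $f_{H_b}$ at each point $y_b$.

The variety $Y_b$ is the moduli space of the sheaves which either are $h$-stable, or are supported on $b$ and satisfy (\ref{stab}) with $C=C_b^+$. By (\ref{choice}), the functor $F\mapsto g_*F$ induces an isomorphism $Y_b\to Y_{g(b)}$. These isomorphisms agree on $U$, so they define an action of $G$ on $Y$.

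We have $H^2(Y,\Z)=H^2(U,\Z)=H^2(M,\Z)$, and we claim that $\theta$ is $G$-equivariant. Since $\langle v,(0,C_1,1)\rangle=1$, there is a universal sheaf $\mathcal E$ on $S\times U$. Up to a sign convention, $\theta(a)$ is the degree $2$ part of
$$p_{U*}\big(\mathrm{ch}(\mathcal E)\cdot p_S^*(a^\vee\sqrt{\mathrm{td}_S})\big).$$
For $a\in v^\perp$ this does not depend on the choice of $\mathcal E$. As $(g\times g)_*\mathcal E$ is again a universal sheaf, the claim follows. In particular $G$ fixes $\theta(\sigma_S)$, which spans $H^{2,0}$. So it preserves the symplectic form.

The invariant part of $\widetilde H\otimes\R$ contains $v$. It also contains the positive definite 4-space spanned by
$$\mathrm{Re}\,\sigma_S,\quad \mathrm{Im}\,\sigma_S,\quad (0,h,0),\quad (1,0,-1).$$
Hence its orthogonal complement is negative definite and lies in $v^\perp\otimes\R$. This complement is identified with $\Omega_G\otimes\R$ by $\theta$. So $\Omega_G$ is negative definite.

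Finally, put $a=(0,C_1-C_1',0)$. Then
$$\langle a,v\rangle=0,\qquad a^2=-10,\qquad a+v=2\,(0,C_1,1).$$
The last equation shows that $\langle a,a'\rangle$ is even for every $a'\in v^\perp$. So $\xi:=\theta(a)$ is a flop class. By Lemma \ref{K3} (i) we have $\sum_{g\in G}g\xi=0$. Therefore $\xi$ is orthogonal to all invariant classes, that is, $\xi\in\Omega_G$.
\end{proof}

\subsubsection{The abelian variety}

The next lemma uses the classical method of induction from a subgroup (cf.\ \cite{AK}).

\begin{Lem}\label{T}
For every even $d\ge8$, the group $G$ acts freely on an abelian variety $T$ of dimension $d$, preserving a holomorphic symplectic form.
\end{Lem}
\begin{proof}
Let $K\subset G$ be the cyclic group of order $6$ generated by $-1$ and an element of order $3$. Every element of prime order in $G$ is conjugate to an element of $K$. Take an abelian surface $A$ and an injective homomorphism $\tau:K\to A$. Put
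$$T=\{\varphi:G\to A\ \mid\ \varphi(kx)=\varphi(x)+\tau(k)\ \text{ for all } k\in K,\ x\in G\},$$
and let $G$ act by $(g\varphi)(x)=\varphi(xg)$. A choice of coset representatives identifies $T$ with $A^4$. The group acts by permutations of the factors and translations. So it preserves the sum of four copies of a non-zero holomorphic 2-form on $A$.

Suppose that an element $g$ of prime order fixes $\varphi$. Choose $x$ with $k:=xgx^{-1}\in K$. Then $\varphi(x)=\varphi(xg)=\varphi(kx)=\varphi(x)+\tau(k)$, which is impossible. So the action is free. This settles $d=8$. For larger $d$, multiply by abelian surfaces with trivial action.
\end{proof}

\subsection{Conclusion}

\begin{Thm}\label{main}
With $Y$ and $T$ as above, $X=(Y\times T)/G$ is a Moishezon symplectic manifold with no K\"ahler model, no K\"ahler deformation and no Ricci-flat Riemannian metric. Its dimension can be any even number at least $12$.
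\end{Thm}
\begin{proof}
Combine Proposition \ref{Y} and Lemma \ref{T} with Theorem \ref{obstruction}.
\end{proof}

\begin{Cor}\label{smoothing}
The projective variety $X_0=(Y_0\times T)/G$ has a symplectic resolution in the category of complex spaces. It has no projective symplectic resolution, and no smoothing by a flat deformation.
\end{Cor}
\begin{proof}
The morphism $X\to X_0$ is a symplectic resolution, so $X_0$ has symplectic singularities. A projective crepant resolution of $X_0$ would be a K\"ahler model of $X$, so there is none. By \cite{Nam}, a projective variety with symplectic singularities has a smoothing if and only if it has a projective crepant resolution. (The results on minimal models assumed there are proved in \cite{BCHM}.)
\end{proof}

\begin{Cor}\label{nielsen}
The group $G$ acts by diffeomorphisms on the Hilbert square $S^{[2]}$ in such a way that its action on $H^2(S^{[2]},\Z)$ is not induced by isometries of any Ricci-flat metric.
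\end{Cor}
\begin{proof}
By Lemma \ref{diffeo}, $Y$ is diffeomorphic to $M$, hence to $S^{[2]}$. Apply Proposition \ref{isom} with $N=Y$ and $u$ the identity.
\end{proof}

\end{document}
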